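\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\bad}{bad}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{A $(2+\eps)$-Approximation and a Quasi-Polynomial Scheme\\ for Translational Packing of Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider packing convex polygons, by translations only, into an axis-parallel rectangle of minimum area. The best polynomial-time approximation factor known for this problem is $9.45$, due to Kurpisz and Suter. We lower it to $2+\eps$, and we show that the factor $1+\eps$ can be reached in quasi-polynomial time. Neither result assumes anything about the shapes or sizes of the polygons.

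Both algorithms describe a near-optimal packing by substitution rules that act locally on a binary tree of slopes. The same method gives quasi-polynomial approximation schemes for the minimum-perimeter rectangle and the minimum square. In polynomial time it improves the factors for these two problems from $3.75+\eps$ to $1.5+\eps$ and from $3.56+\eps$ to $2+\eps$, and the factor for strip packing from $21.89$ to $8+\eps$.
\end{abstract}

\section{Introduction}

When parts are cut from patterned cloth or from wood with a grain, the material fixes the orientation of every part, and only the positions can be chosen. This leads to translational packing problems, in which given shapes must be moved without overlap into a container that is as small as possible. The size of the container may be measured by its area, by its perimeter, or by the length used of a strip of fixed width.

For axis-parallel rectangles, the minimum-area container admits a polynomial-time approximation scheme (PTAS)~\cite{BCKS}. Asymptotic schemes for bin packing are known for some other classes of shapes, which in the convex case must be fat; see~\cite{DSM} and the references there. General convex polygons are harder to handle, because they can be long and thin in arbitrarily many directions.

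The first constant factor for them, $23.78$ for the area objective, is due to Alt, de Berg and Knauer~\cite{ABK}. Aamand, Abrahamsen, Beretta and Kleist~\cite{AABK} extended it to other objectives. Kurpisz and Suter~\cite{KS} then obtained the following polynomial-time guarantees:
\begin{itemize}
\item $9.45$ for \textsc{Polygon Area Minimization};
\item $3.75+\eps$ for \textsc{Polygon Perimeter Minimization};
\item $3.56+\eps$ for \textsc{Polygon Minimum Square};
\item $21.89$ for \textsc{Polygon Strip Packing}.
\end{itemize}
More recent work treats star-shaped polygons~\cite{Stars} and convex polyhedra~\cite{AAB}. The latter paper, from November 2026, still lists $9.45$ as the factor known in the plane.

\subsection{Our results}

The algorithms of~\cite{ABK,AABK,KS} are analysed against the total area and the largest extents of the polygons. We compare with an optimal packing itself. For every fixed $\eps>0$ we obtain the following deterministic algorithms.
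\begin{itemize}
\item A polynomial-time $(2+\eps)$-approximation for \textsc{Polygon Area Minimization}.
\item A quasi-polynomial-time $(1+\eps)$-approximation (a QPTAS) for the same problem.
\end{itemize}
In particular, the problem is not APX-hard unless NP has quasi-polynomial algorithms. For the other objectives we obtain:
\begin{itemize}
\item a polynomial-time $(1.5+\eps)$-approximation and a QPTAS for \textsc{Polygon Perimeter Minimization};
\item a polynomial-time $(2+\eps)$-approximation and a QPTAS for \textsc{Polygon Minimum Square};
\item a polynomial-time $(8+\eps)$-approximation for \textsc{Polygon Strip Packing}.
\end{itemize}

All of these follow from Theorem~\ref{thm:square}, which packs polygons that fit in the unit square into a square of side $1+\eps$. Its running time is always quasi-polynomial. It is polynomial if all heights are above a threshold $(\log n)^{-C}$, and also if all heights are below it. The factor $2$ is the price of packing these two groups separately. We do not obtain a PTAS for all instances, and its existence remains open. The dependence of our running times on $\eps$ is far from practical.

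The proof has three parts. Section~\ref{sec:cells} rearranges a packing into nested sequences of trapezoids. Section~\ref{sec:rules} encodes such an arrangement by rules on a tree of slopes. Section~\ref{sec:area} decides how often to use each rule, by dynamic or linear programming. The main difficulty is that the tree has depth $\Theta(\log n)$, while a polynomial-time dynamic program can afford only $o(\log n)$ shapes per node. Lemma~\ref{lem:fan} overcomes this by making the rounding errors add up in squares. Sections~\ref{sec:perimeter} and~\ref{sec:strip} treat the other objectives.

Several ingredients are borrowed. Sorting by the slopes of spines comes from~\cite{ABK}, and enclosing parallelograms and their straightening come from~\cite{AABK,KS}. We use shifting~\cite{HM}, a randomly shifted dissection~\cite{Arora}, and the trimming of dynamic programs~\cite{IK}. Separating size classes and placing small objects between large ones is standard~\cite{BCKS}, and a dynamic program for the resulting integer program is used in~\cite{DSM}. Ordering trapezoids of equal height is a known routing problem~\cite{LH}, close to that of Gilmore and Gomory~\cite{GG}.

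\section{Preliminaries}\label{sec:prelim}

Input polygons are convex and have rational vertices and non-empty interior. A \textbf{packing} consists of translates with disjoint interiors. A set \textbf{fits} in another if some translate of it is contained in the other. The largest width and height in an instance $I$ are $w_{\max}$ and $h_{\max}$, and the smallest height is $h_{\min}$.

\begin{problem}[\textsc{Polygon Packing}]
Pack a given finite family $I$ of convex polygons into an axis-parallel $W\times H$ rectangle. The value to be minimized, whose optimum is $\opt(I)$, is
\begin{itemize}
\item $WH$ in \textsc{Area Minimization};
\item $2(W+H)$ in \textsc{Perimeter Minimization};
\item $\max\{W,H\}$ in \textsc{Minimum Square};
\item $H$, subject to $W=1$, in \textsc{Strip Packing}.
\end{itemize}
\end{problem}

A \textbf{chord} of a set is its intersection with a horizontal line. The \textbf{slope} of a non-horizontal segment is $dx/dy$. The \textbf{spine} of a polygon joins its leftmost lowest point to its leftmost highest point. For $t\ge0$ we write
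\[
X\oplus t:=X+([0,t]\times\{0\}).
\]
If $X$ is convex and has a chord of length $m$, then $X\oplus\delta m$ fits in $(1+\delta)X$.

Our \textbf{trapezoids} have a horizontal top and bottom, which may be points. The \textbf{thickness} of a trapezoid is the length of its middle chord. When the height $h$ is understood, we write $(s,s',m)$ for the trapezoid with left slope $s$, right slope $s'$ and thickness $m$. It exists if and only if $m\ge h|s-s'|/2$, and it is a \textbf{wedge} if equality holds. We use three elementary facts.
\begin{enumerate}[(T1)]
\item Chords of $(s,s',m)$ have length at most $2m$. Hence a segment of height at least $r$ inside it has slope within $2m/r$ of $s$.
\item Placed side by side, $(s,t,m_1)$ and $(t,s',m_2)$ form $(s,s',m_1+m_2)$.
\item By adding two wedges, $(s,s',m)$ fits in $(t,t',m+h(|s-t|+|s'-t'|)/2)$.
\end{enumerate}

\begin{lemma}\label{lem:order}
Convex polygons $p_1,\dots,p_k$ packed in a set $X$ can be numbered so that, on every horizontal line, their interiors appear from left to right in increasing order. For any $t_i\ge0$, the polygons $p_i\oplus t_i$ can be packed in $X\oplus\sum_it_i$ by horizontal translations.
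\end{lemma}

\begin{proof}
The first statement is the translation order of Guibas and Yao~\cite{GY}. For the second, move $p_i$ to the right by $t_1+\dots+t_{i-1}$.
\end{proof}

The next lemma is proved in~\cite[Section~4.1]{KS}, which refines~\cite{AABK}.

\begin{lemma}\label{lem:para}
A convex polygon $p$ lies in a parallelogram with horizontal base, the same height as $p$, and area at most $2\area(p)$. In addition, one can require either one of the following:
\begin{enumerate}[(i)]
\item the slanted sides are parallel to the spine of $p$;
\item the base and the horizontal extent of a slanted side are both at most the width of $p$.
\end{enumerate}
\end{lemma}

Parallelograms placed in order of increasing slope, with consecutive bases on one line, do not overlap. In case~(ii), parallelograms of total base $\beta$ therefore form a shelf of width at most $\beta+2w_{\max}$. The following consequence is implicit in~\cite{AABK,KS}.

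\begin{lemma}\label{lem:rest}
Polygons of width at most $1$, height at most $h$ and total area $A$ can be packed in polynomial time into a rectangle of width $1$ and height $24A+9h$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:para}(ii) with the axes exchanged, and straighten the parallelograms into rectangles. \textsc{NextFitDecreasingHeight} packs rectangles into shelves of length $h$ whose total depth is at most the largest depth plus $2/h$ times the total area~\cite[Theorem~1]{CGJT}. This gives vertical shelves of height $h$ and total width at most $1+4A/h$. After sorting, the parallelograms of each shelf need height at most $3h$. \textsc{NextFit} distributes the shelves over at most $3+8A/h$ layers of width $1$.
\end{proof}

\section{Rows, Cells and Fans}\label{sec:cells}

From here until Theorem~\ref{thm:square}, $I$ is an instance that can be packed in the unit square, and $1/\eps\ge20$ is a fixed integer. Let $n\ge|I|$ be a power of two that is sufficiently large in terms of $\eps$. \emph{The notation $O(\cdot)$, $\Theta(\cdot)$ and $o(\cdot)$ refers to $n\to\infty$ and may hide any dependence on $\eps$.}

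\subsection{Rounding the Polygons}

Put $K=\eps^{-2/\eps-2}$. For $j\in\{1,\dots,1/\eps\}$ let $r_b=\eps^{2j}K^{-b}$, $b\ge0$. The sets $\bigcup_b(\eps r_b,r_b/\eps]$ are disjoint for different $j$. We fix $j$ so that the polygons with heights in this set have total area at most $\eps$. We \textbf{set aside} these polygons and all polygons of height at most $\eps/n$. Together they have area at most $2\eps$, and each has height at most $\eps$.

A remaining polygon belongs to \textbf{band} $0$ if its height exceeds $r_0/\eps$. It belongs to band $b\ge1$ if its height lies in $(r_b/\eps,\eps r_{b-1}]$. A non-empty band has $r_b>1/(Kn)$. The \textbf{row lines} of band $b$ are the lines $y\in r_b\Z$, and its \textbf{rows} are the strips between them. Thus a row of band $b$ consists of $K$ rows of band $b+1$. Within band $b$, the \textbf{weight} of a set $X$ is $w(X)=\area(X)/r_b$.

The \textbf{box} is the rectangle with lower left corner at the origin, width $1+7\eps$, and height equal to the least multiple of $r_0$ above $1+6\eps$. It has area at most $2$ and at most $K$ rows of band $0$.

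\begin{lemma}\label{lem:items}
In polynomial time, one can enclose each remaining polygon in a convex polygon, called an \textbf{item}, such that the following holds.
\begin{enumerate}[(i)]
\item An item of band $b$ spans at most $K$ rows and has a chord of length at least $\eps/n$. Up to translation its vertices lie in $g\Z\times r_b\Z$, where $g$ is a power of two of the same order as its weight.
\item All items of band $0$, and all other items except some of total area at most $4\eps$, have a packing in the box in which each item has its vertices on the row lines of its band, and each item of a band $b\ge1$ lies in one row of band $b-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ belong to band $b$ and put $p^\circ=p\oplus\eps/n$. Let $v$ be the vector of height $r_b$ parallel to the spine of $p$. Let $g$ be the largest power of two that is at most $\eps$ times the longest chord of $p^\circ$. Intersect $p^\circ+[0,2v]$ with the row lines, round the resulting intervals outwards to $g\Z$, and let $\hat p$ be their convex hull.

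For $z\in p^\circ$, both halves of the segment $z+[0,2v]$ meet a row line. Hence $p^\circ+v\subseteq\hat p$. Both $[0,v]$ and a horizontal segment of length $g$ fit in $\eps p^\circ$. So all the sets $\hat p+tv$, $0\le t\le1$, lie in a single translate of $(1+5\eps)p^\circ$. This implies~(i).

For~(ii), pack the polygons $p^\circ$ in a $(1+\eps)\times1$ rectangle by Lemma~\ref{lem:order}. Scale this packing by $1+5\eps$ and lift it by a uniformly random amount in $[0,r_0)$. A suitable choice of $t$ places $\hat p$ inside its scaled polygon with its vertices on row lines. For $b\ge1$, the scaled polygon meets a row line of band $b-1$ with probability at most $2\eps$. Omit the item when this happens. The expected omitted area is at most $4\eps$.
\end{proof}

We fix a packing as in~(ii) for the analysis, and we may assume that there is at least one item. Let $b_0$ and $b_1$ be the first and last non-empty bands of the instance. Let $B$ be the least power of two with $B\ge\max\{b_1-b_0+1,\log\log n\}$, and put
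\[
\eta=B^{-4},\qquad \delta=\eps/B.
\]
Then $B=O(\log n)$ and $B\to\infty$.

\subsection{Decomposing a Slab}

\begin{definition}
If $b_0=0$, the only \textbf{slab} of band $b_0$ is the box. Otherwise the slabs of band $b_0$ are the rows of band $b_0-1$ of the box. The items of band $b$ in a slab of band $b$ cut the remainder of each of its rows into trapezoids, called \textbf{gaps}. These items and gaps are the \textbf{atoms} of the slab. The gaps that contain an item are the slabs of band $b+1$.
\end{definition}

A slab is a trapezoid with at most $K$ rows and is tiled by its atoms. Every packed item is an atom of a slab. Fix a band $b$ and write $r=r_b$. In the rest of this section all trapezoids have at most $K$ rows and all translations are horizontal.

\begin{definition}
A \textbf{cell} is a trapezoid together with a packing of \textbf{objects} in it, each of which is an atom or a fan. A \textbf{fan} is a trapezoid divided, from left to right, into cells and empty trapezoids of its own height. A cell is \textbf{simple} if it is a parallelogram, its only object is an item, and its sides are parallel to the spine of that item. The \textbf{depth} of a cell is the length of the longest chain of cells nested in it.
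\end{definition}

Gaps count as indivisible here. Comparing areas shows that the cells nested in a cell of thickness $m$ and depth $O(1)$ have total thickness $O(m)$.

\begin{lemma}\label{lem:sort}
Items of band $b$ that are packed in a trapezoid $(s,s',m)$ can be packed in a fan $(s,s',O(m))$ of the same height whose cells are simple. The thickness of each cell is at most $4m$ and at most twice the weight of its item.
\end{lemma}

\begin{proof}
Take the parallelograms of Lemma~\ref{lem:para}(i) and prolong them to the height of the trapezoid. The base of each is at most twice the area of its item divided by the height of the item. This gives both bounds, and the bases sum to $O(m)$. By~(T1) all slopes are within $2m/r$ of $s$. Sort the parallelograms by slope and insert wedges between them and at both ends. The wedges have total thickness $O(m)$.
\end{proof}

\begin{lemma}\label{lem:cells}
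There are $M=B^{O(1)}$ and $C_1=O(1)$ with the following property. For every slab $S$ of thickness $m$, the trapezoid $S\oplus C_1\eta m$ can be made into a cell of depth $O(1)$ that contains all atoms of $S$, except for gaps of total weight $O(\eta m)$. This cell, and every cell nested in it, has at most $M$ objects. An atom that is an object of a cell of thickness $m'$ has weight at least $\eta m'/(2M)$.
\end{lemma}

\begin{proof}
Order the atoms by Lemma~\ref{lem:order}. A \emph{block} is a set of atoms that is consecutive in every row, and we identify it with its union. Any interval of a block in the order is again a block. A block is \emph{linked} if every row line strictly between its bottom and its top passes through the interior of one of its atoms. Every block splits into at most $K$ linked components, which occupy different rows.

A linked block $X$ lies within horizontal distance $O(w(X))$ of a line. Indeed, in each row it is a trapezoid with chords of length at most $2w(X)$. For any two adjacent rows it contains a segment spanning both, because some atom does. Two consecutive such segments are within $2w(X)$ of each other throughout their common row, and there are fewer than $K$ of them.

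So $X$ lies in a parallelogram of thickness $O(w(X))$. By Lemma~\ref{lem:sort}, we can drop the gaps of $X$ and put its items into one fan that fits in $X\oplus O(w(X))$. We call this \emph{clearing} $X$. We can afford it for an $O(\eta)$ fraction of the weight.

Ignoring the last assertion of the lemma for the moment, we prove the following by induction on $k$.
\begin{quote}
The atoms of a linked block $X$ with $k$ rows, except for gaps of weight $O(\eta w(X))$, can be arranged in $O(\eta^{-3k})$ objects packed in $X\oplus O(\eta w(X))$. All cells involved have $O(\eta^{-3k})$ objects and depth $O(1)$.
\end{quote}
Let the \emph{frontier} $F_t$ consist of the $k$ segments, one per row, that separate the first $t$ atoms of $X$ from the others. Call it \emph{$\beta$-straight} if it is within horizontal distance $\beta$ of a line. Put $t_0=0$. Let $t_i$ be the least $t>t_{i-1}$ for which $F_t$ is $\eta u$-straight, where $u$ is the weight of the atoms $t_{i-1}+1,\dots,t$. If there is no such $t$, let $t_i$ be the number of atoms. This divides $X$ into pieces $X_1,\dots,X_q$.

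\emph{Arranging one piece.} Let $u=w(X_i)$. Clear the components of the longest prefix of $X_i$ of weight less than $\eta u$, and make the next atom an object. Divide the rest greedily into $O(\eta^{-3})$ intervals, each of which is a single atom or has weight at most $\eta^3u$. The single atoms become objects.

Consider one of the other intervals. By the choice of $t_i$, the frontier at which it starts is not $\eta^2u$-straight. If the interval were linked and had $k$ rows, this frontier would be its left boundary and hence $O(\eta^3u)$-straight. This is impossible for large $n$. So its components have fewer than $k$ rows, and the induction hypothesis applies to them. (For $k=1$ there are no such intervals.) Shifting the successive parts to the right, we arrange $X_i$ in $O(\eta^{-3k})$ objects inside $X_i\oplus e_i$, where $e_i=O(\eta u)$.

\emph{Joining the pieces.} For $1\le i<q$, the frontier $F_{t_i}$ is within $\beta_i=\eta w(X_i)$ of a line $L_i$. For $1<i<q$, move $L_{i-1}$ to the left by $\beta_{i-1}$ and $L_i$ to the right by $\beta_i+e_i$. The trapezoid with $k$ rows between these two lines contains $X_i\oplus e_i$, and we make it a cell.

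Consecutive cells have parallel facing sides, so they concatenate to one fan. As $\sum_i(\beta_i+e_i)=O(\eta w(X))$, this fan fits in the region between $F_{t_1}$ and $F_{t_{q-1}}$ widened by $O(\eta w(X))$. The objects for $X$ are this fan and the objects for $X_1$ and $X_q$. This completes the induction.

Applying the statement to the components of $S$ gives a cell with $M=O(\eta^{-3K})$. To obtain the last assertion, whenever we form a cell of thickness $m'$, we clear those of its objects that are atoms of weight less than $\eta m'/M$. This does not increase the number of objects. It drops gaps of weight at most $\eta m'$ and, by Lemma~\ref{lem:order}, thickens the cell by $O(\eta m')$. All the estimates above therefore remain valid. The simple cells of Lemma~\ref{lem:sort} satisfy the assertion already.
\end{proof}

We call the cell of Lemma~\ref{lem:cells} the \textbf{top cell} of $S$. Gaps, cells and fans that contain no item of any band are from now on treated as empty space. Every cell then has thickness at least $\eps/(2n)$.

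\section{Rules on a Tree of Slopes}\label{sec:rules}

\subsection{Symbols, Rules and Plans}

Let $Q,Z,R,P$ be the least powers of two with
\[
Q\ge M/\eta^2,\qquad Z\ge Q/\eta,\qquad R\ge Z^5\sqrt{\log n},\qquad P\ge(\log n)/\eta.
\]
For a \textbf{shift} $\omega\in n^{-2}\Z\cap[0,n^2)$, the \textbf{slope tree} is obtained by halving the interval $\omega+[-2n^2,2n^2]$ repeatedly, down to length $n^{-2}$. Its intervals are called \textbf{nodes}. For a node $J$, let $\Gamma(J)$ be the $Q+1$ equally spaced points of $J$, including its endpoints. In band $b$ put $\lambda(J)=r_b|J|$.

When we choose a node of a given length containing a given slope, ties are broken to the right. The \textbf{home} of an item of band $b$ and weight $w$ is the node of length in $(w/r_b,2w/r_b]$ that contains the slope of its spine.

\begin{definition}
Let $b_0\le b\le b_1$, let $J\subseteq[-\eta^{-2}/r_b,\eta^{-2}/r_b]$ be a node, and write $\lambda=\lambda(J)$. There are four kinds of \textbf{symbols} of band $b$ at $J$, each with a specified number $k\le K$ of rows.
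\begin{itemize}
\item A \textbf{trapezoid symbol} is a trapezoid $(s,s',m)$ with $s,s'\in\Gamma(J)$ and $m\in(\lambda/R)\Z\cap(0,10Z\lambda]$.
\item A \textbf{bundle} $\langle m\rangle$ has thickness $m\in[\lambda/P,10Z\lambda]$ of the form $r_b\,i\,2^\ell$, with integers $Z\le i<2Z$ and $\ell$. It stands for any collection of parallelograms with $k$ rows, slopes in $J$ and total thickness at most $m$.
\item A \textbf{room} is a union of $k$ possibly degenerate trapezoids, one per row. Their right sides form a segment with slope in $\Gamma(J)$, and their horizontal sides have lengths in $(\lambda/Q)\Z\cap[0,2\lambda]$.
\item An \textbf{item type} is a translation class of items of band $b$ with home $J$.
\end{itemize}
The \textbf{price} of an item type is the length of its longest chord if $b=0$, and its area otherwise. The price of any other symbol is $20Z\lambda$ if $b=0$, and $20Z\lambda Kr_b$ otherwise.
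\end{definition}

So prices bound chords in band $0$ and areas in the other bands. Since $r_0=\Theta(1)$, every price is $O(Zr_b\lambda)$.

\begin{definition}
A \textbf{rule} consumes a symbol of band $b$ at $J$ and produces one or two symbols. Unless stated otherwise, these have the same band, node and number of rows.
\begin{itemize}
\item \emph{Split:} $(s,s',m)\to(s,t,m_1),(t,s',m_2)$, or $\langle m\rangle\to\langle m_1\rangle,\langle m_2\rangle$, where $m_1+m_2\le m$.
\item \emph{Descend:} $(s,s',m)\to(s,s',m')$ or $\langle m\rangle\to\langle m'\rangle$, where the new symbol is at a half of $J$. If $m'>m$, the rule is \textbf{paid} and its price is that of the new symbol.
\item \emph{Sort:} $(s,s',m)\to\langle m'\rangle$, where $m'+2K\lambda(J)\le m$.
\item \emph{Tilt:} $\langle m\rangle\to(s,s,m')$, where $m'\le m$.
\item \emph{Open:} a trapezoid symbol produces a room that fits in it.
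\item \emph{Place:} a room produces a room contained in it with the same right side, and a symbol $\tau$ at a node within distance $d$ of $J$ in the slope tree. Either $\tau$ is an item type or trapezoid symbol of band $b$ that fits, with its vertices on row lines, in the closure of the difference of the two rooms. Or $\tau$ is a trapezoid symbol of band $b+1$, and $(1+\delta)^{-1}\tau$ fits in one row of that closure.
\end{itemize}
Here $d=O(\log B)$ is chosen large enough for the proof of Lemma~\ref{lem:exists}.
\end{definition}

To exclude cycles, every symbol other than an item type also carries a counter, bounded by a sufficiently large constant. The counter is $0$ on entering a band, increases when a rule changes the kind of symbol, and is otherwise unchanged. Every rule then moves forward in the lexicographic order by band, counter, decreasing $|J|$ and decreasing area, with item types placed last. We suppress the counters from now on.

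By Lemma~\ref{lem:items}(i), only $O(1)$ item types share a band and a home. The number of symbols at a node is therefore at most
\begin{equation}\label{eq:T}
T=B^{O(1)}\sqrt{\log n}.
\end{equation}
Each symbol occurs in $(\log n)^{O(1)}$ rules, and all symbols and rules can be listed in polynomial time.

The slabs of band $b_0$ are congruent rectangles. Let $S_0$ be one of them and let $N_0$ be their number. A \textbf{start symbol} is a trapezoid symbol of band $b_0$ that fits in $(1+\delta)S_0$.

\begin{definition}
Fix a shift and a start symbol. A \textbf{plan} assigns to each rule a multiplicity in $\{0,\dots,n^5\}$. Let $\inn(\tau)$ be the number of copies of $\tau$ that are produced, plus $N_0$ for the start symbol. Let $\out(\tau)$ be the number of copies consumed. For an item type, let $\out(\tau)$ instead be the number of items of that type in the whole instance.

The plan is \textbf{admissible} if $\out(\tau)>0$ implies $\inn(\tau)>0$ for all $\tau$ of band $0$. Its \textbf{cost} is the total price of its paid rules, counted with multiplicity, plus
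\[
\sum_\tau\price(\tau)\max\{0,\out(\tau)-\inn(\tau)\}.
\]
\end{definition}

A \textbf{derivation} is a rooted tree labelled with symbols, in which the children of each inner vertex are produced from it by a rule. Its \textbf{volume} is the sum of the prices of all its vertices.

\subsection{From Plans to Packings}

\begin{lemma}\label{lem:realize}
Given an admissible plan of cost at most $5\eps$, one can pack $I$ into a square of side $1+400\eps$ in polynomial time.
\end{lemma}

\begin{proof}
Grow a forest from $N_0$ copies of the start symbol, treating the symbols in the above order. When $\tau$ is reached, it has $\inn(\tau)$ occurrences. If $\out(\tau)$ is larger, add the missing occurrences. In band $0$, declare each of them a \emph{twin} of an existing occurrence, which is possible by admissibility. In other bands, make each of them a new root. Then assign the prescribed rule applications, or the items, to distinct occurrences. Outside band $0$, also detach every occurrence produced by a paid rule and make it a new root.

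Consider an occurrence $\tau$ together with its twins and everything below them. Let $\Delta$ be the total price of the twins and paid rules in this part of the forest, so $\Delta=0$ outside band $0$. We claim that its items can be packed in $\tau\oplus\Delta$, where an item $i$ bands after that of $\tau$ is shrunk by the factor $(1+\delta)^i$. For a bundle, this means that the total thickness may grow by $\Delta$.

We argue from the leaves upwards. The claim is immediate for Tilt, Open and unpaid Descend. For Split and Place, move the right-hand symbol by the excess of the left-hand one; for bundles, take the union of the two collections. For Sort, order the parallelograms by slope and connect them to each other and to $s,s'$ by wedges. The slope varies by at most $3|J|$ in total, so the wedges need thickness less than $2K\lambda(J)$. A paid rule in band $0$ increases the thickness by at most its price. A twin is placed to the right of the occurrence it copies, which takes its own excess and at most its price in addition. This proves the claim.

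We have $(1+\delta)^B\le e^\eps$. So the items below the new roots have total area at most $e^{2\eps}\cdot5\eps\le10\eps$, and none of them belongs to band $0$. Stack the packings of the start symbols and scale them by $e^\eps$. This packs all other items, at full size, in a square of side $e^\eps((1+\eps)(1+7\eps)+5\eps)\le1+20\eps$.

The polygons still missing, including those set aside, have area at most $12\eps$ and height at most $\eps$. By Lemma~\ref{lem:rest} they fit in an additional strip of height $297\eps$.
\end{proof}

\subsection{Deriving a Fan}

Fix a band, write $r=r_b$, and fix a number $k\le K$ of rows. A \textbf{walk} is a sequence of trapezoids with $k$ rows, called steps, in which the right slope of each step is the left slope of the next. Its thickness is the sum of their thicknesses. Each step is either \textbf{empty} or a \textbf{terminal}. A terminal is a trapezoid symbol at a non-leaf node $J'$, with thickness in $[\lambda(J')/Q,\lambda(J')]$. In a \textbf{$J$-walk}, all slopes lie in $J$, the two end slopes lie in $\Gamma(J)$, and the nodes of all terminals are contained in $J$.

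\begin{lemma}\label{lem:fan}
For every $J$-walk of thickness $w\in[\lambda(J)/Q,\lambda(J)]$ there is a derivation with the following properties.
\begin{enumerate}[(i)]
\item Its root is a trapezoid symbol at $J$ with the end slopes of the walk and thickness at most $(1+O(\eta))w$.
\item Every terminal has its own leaf, a trapezoid symbol with the same node and slopes and at least the same thickness.
\item Its paid rules have total price $O(\eta rw)$, its volume is at most $(\log n)^{O(1)}rw$, and the kind of symbol changes at most twice along any path.
\end{enumerate}
\end{lemma}

\begin{proof}
We first cut the walk along the slope tree. We then make all cuts reasonably balanced, round the thicknesses, and finally reattach the parts that were removed for balance.

\medskip\noindent\emph{Step 1: cutting the walk.}
Consider a $J$-walk with at least one terminal, and let $\mu$ be the midpoint of $J$. Removing the terminals at $J$ itself leaves a sequence of \emph{runs}. Subdivide at slope $\mu$ each empty step that passes from one side of $\mu$ to the other. Cutting a run wherever two steps meet at slope $\mu$ now gives pieces that are $J'$-walks for halves $J'$ of $J$.

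All pieces except the first and last begin and end at $\mu$, so they can be permuted. Hence the run can be rearranged into at most three \emph{parts}, each a $J'$-walk for a half $J'$, with consecutive parts meeting at $\mu$. Two parts suffice if the first and last pieces lie in different halves. We recurse on all parts that contain a terminal.

Call a walk \emph{crossing} if its end slopes are the two endpoints of its node. Call an end \emph{loose} if it is not an endpoint of the node. A crossing run yields two crossing parts. A non-crossing run with $f$ loose ends yields at most $1+f$ non-crossing parts, with at most $f$ loose ends in total. Removing a terminal creates at most two non-crossing runs and two loose ends.

Let $\nu_i$ and $t_i$ count the non-crossing walks and the terminals at nodes $i$ levels below the initial node $J$. Then $\nu_0\le1$ and
\[
\nu_{i+1}\le\nu_i+2t_i+2+2(t_0+\dots+t_i).
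\]
It follows that
\[
\sum_i2^{-i}\nu_i=O\Big(1+\sum_i2^{-i}t_i\Big)=O\big(Qw/\lambda(J)\big).
\]
Append to each non-crossing part at a node $J'$ an empty parallelogram of thickness $\lambda(J')/Z$, which takes no part in the recursion. The added thickness is $O(Qw/Z)=O(\eta w)$.

Record the construction in a tree. Each vertex $v$ has a node $J_v$, two end slopes in $\Gamma(J_v)$ and a thickness $w(v)$. Write $\lambda_v=\lambda(J_v)$. A vertex with two children is their concatenation at the same node; longer concatenations are bracketed arbitrarily. A vertex with one child has the slopes and thickness of this child, which is at a half of $J_v$. The leaves are the terminals, the appended parallelograms, and the parts without terminals, each of the latter merged with its parallelogram if it has one.

A wedge with slopes in $J_v$ has thickness at most $K\lambda_v/2$. We may therefore reduce every empty leaf to thickness at most $K\lambda_v$, and we do so. Every leaf and every crossing vertex $u$ has $w(u)\ge\lambda_u/Z$. The subtree of any vertex $v$ contains such a vertex at $J_v$ or at a half of $J_v$. Hence
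\begin{equation}\label{eq:lower}
w(v)\ge\lambda_v/(2Z).
\end{equation}
This argument remains valid if the subtree of a vertex $u$ is replaced by a leaf with the same end slopes and thickness at least $K\lambda_u$.

\medskip\noindent\emph{Step 2: removing heavy subtrees.}
Call $v$ \emph{heavy} if $w(v)>Z\lambda_v$. The root and the leaves are not heavy. A \emph{host} is a heavy vertex with no heavy proper ancestor. Since its parent is not heavy, a host $v$ satisfies $w(v)\le2Z\lambda_v$. Let $w_v$ denote this original thickness.

In the subtree of a host $v$, repeatedly take a lowest heavy vertex $u$, for which $w(u)\le2Z\lambda_u$. Cut off its subtree, leave an empty leaf of thickness $K\lambda_u$ in its place, and update the thicknesses. When no heavy vertex remains, cut off the rest of the subtree of $v$ as well. Concatenate each tree cut off at a vertex $u$ with an empty leaf of thickness $K\lambda_u$ that returns to its initial slope. We call the results the \emph{loops} of $v$. Their roots are parallelograms.

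A cut at a heavy vertex $u$ lowers the remaining thickness by at least $(Z-K)\lambda_u$, and $\lambda_v<w_v/Z$. So the loops of $v$ have total thickness at most $(1+O(1/Z))w_v$.

In the main tree, make $v$ a leaf of thickness $(1+C_2\eta)w_v$, with $C_2=O(1)$ determined in Step~4. Now every vertex of the main tree and of every loop satisfies
\begin{equation}\label{eq:both}
\lambda_v/(2Z)\le w(v)\le3Z\lambda_v.
\end{equation}
A downward path therefore has at most $6Z^2$ consecutive vertices with two children, and all these trees have depth $O(Z^2\log n)$.

\medskip\noindent\emph{Step 3: rounding the thicknesses.}
In each tree we choose multiples $m(v)$ of $\lambda_v/R$ from the root downwards. Define the error $e(v)=m(v)-(1+\eta)w(v)$.
\begin{itemize}
\item At the root, make $|e(v)|\le\lambda_v/R$.
\item If $v$ has children $v_1,v_2$, let $m(v_1)$ be the multiple nearest to $m(v)w(v_1)/w(v)$, and put $m(v_2)=m(v)-m(v_1)$.
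\item If $v$ has one child $v'$, put $m(v')=m(v)$, unless $|e(v)|>\eta w(v)/2$. In that case \emph{reset}, that is, make $|e(v')|\le\lambda_{v'}/R$.
\end{itemize}
In the second case, for some $|\xi|\le\lambda_v/R$,
\begin{equation}\label{eq:errors}
e(v_1)=e(v)\frac{w(v_1)}{w(v)}+\xi,\qquad e(v_2)=e(v)\frac{w(v_2)}{w(v)}-\xi.
\end{equation}
By~\eqref{eq:both}, this changes the ratio $e/w$ by at most $2Z/R$. Since $6Z^2\cdot2Z/R\le\eta/2$, we always have $|e(v)|\le\eta w(v)$. Thus $w(v)\le m(v)\le(1+2\eta)w(v)$. Each tree has become a derivation using Split and Descend, in which only resets can be paid.

To bound their price, let the \emph{energy} of $v$ be $e(v)^2/w(v)$. The cross terms in~\eqref{eq:errors} cancel, so
\[
\frac{e(v_1)^2}{w(v_1)}+\frac{e(v_2)^2}{w(v_2)}
=\frac{e(v)^2}{w(v)}+\xi^2\Big(\frac1{w(v_1)}+\frac1{w(v_2)}\Big)
\le\frac{e(v)^2}{w(v)}+\frac{8Z^2}{R^2}\,w(v).
\]
The roots of all the trees have total thickness $O(w)$, so $\sum_vw(v)=O(Z^2w\log n)$. The energy present at the roots or created at splits is therefore $O(Z^4w\log n/R^2)$.

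A reset at $v$ destroys energy at least $\eta^2w(v)/8$. Its price is $O(Zr\lambda_v)=O(Z^2rw(v))$. As energy is non-negative, all resets together have price
\[
O\Big(\frac{Z^6\log n}{\eta^2R^2}\,rw\Big)=O(\eta rw).
\]

\medskip\noindent\emph{Step 4: attaching the loops.}
Fix a host $v$. The roots of its loops now have total thickness at most $(1+O(\eta))w_v$. Produce each of them by Tilt from a bundle at the same node. Rounding up to a permitted thickness loses a factor of at most $1+1/Z$.

Go through the nodes $J'\subseteq J_v$ from the bottom up. As long as two bundles at $J'$ have the same thickness $m\le Z\lambda(J')$, merge them into $\langle2m\rangle$. This is a Split read backwards, and it loses nothing. If $J'\ne J_v$, then pass all bundles to the parent node, raising any thickness below $2\lambda(J')/P$ to that value. This is an unpaid Descend read backwards.

The raised thicknesses are distinct and lie in $[\lambda(J')/P,2\lambda(J')/P)$, so there are at most $Z$ of them. Over all $J'$, the increase is $O(Z\lambda_v\log n/P)=O(\eta w_v)$.

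At $J_v$ there remain $O(Z\log(PZ))=B^{O(1)}$ bundles. Merge them along a balanced binary tree, rounding each sum up. This loses a factor $(1+1/Z)^{O(\log B)}=1+O(\eta)$. The final bundle has thickness at most $(1+O(\eta))w_v$, and $2K\lambda_v=O(\eta w_v)$. These bounds do not depend on $C_2$. For a large enough $C_2$, Sort therefore produces this bundle from the leaf $v$ of the main tree.

We now have a single derivation, and only its volume remains to be bounded. Its depth is $(\log n)^{O(1)}$, the symbols at any one depth have total thickness $O(w)$, and a symbol of thickness $m$ has price $O((Z^2+ZP)rm)$.
\end{proof}

\subsection{From Packings to Plans}

\begin{lemma}\label{lem:exists}
For some shift and some start symbol, there are $N_0$ derivations from the start symbol, of total volume $(\log n)^{O(1)}$, whose rules form an admissible plan of cost at most $4\eps+o(1)$.
\end{lemma}

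\begin{proof}
Apply Lemma~\ref{lem:cells} to all slabs, and then choose the shift uniformly at random. Consider a cell $c=(s,s',m)$ of a band with row height $r$. Its \emph{window} is $[s-2m/r,s+2m/r]$. By~(T1), the window contains the slopes of all sides and spines of the atoms, fans and cells in $c$. Its \emph{home} $J_c$ is the node of length in $(m/(\eta r),2m/(\eta r)]$ that contains $s$.

We have $\eps/(2n)\le m=O(1)$, $|s|=O(1/r)$ and $r>1/(Kn)$. So $J_c$ and its three nearest ancestors exist, have length in $(n^{-2},n^2]$, and carry symbols of this band.

Call $c$ \emph{good} if it is simple or if its window lies in the interior of $J_c$, and \emph{bad} otherwise. A cell is bad with probability $O(\eta)$. Let $\bad(c)=O(m)$ be the total thickness of the bad cells among $c$ and the cells of the same band nested in it. A slab of thickness $m$ \emph{fails} if its top cell $c$ has $\bad(c)>\sqrt\eta\,m$. By Markov's inequality this has probability $O(\sqrt\eta)$. If the slab does not fail, its top cell is good.

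Discard the contents of all slabs that fail, lie in a bad cell, or were dropped in Lemma~\ref{lem:cells}. Slabs of one band are disjoint, and each lies in $O(1)$ cells of the previous band. So the expected discarded area is $O(B\sqrt\eta)=o(1)$. Fix a shift for which this area is $o(1)$ and a chosen slab of band $b_0$ does not fail. In particular, no item of band $0$ is discarded.

We prove the following by induction, from later bands to earlier ones and from inner cells to outer ones.
\begin{quote}
For every good cell $c=(s,s',m)$ there is a trapezoid symbol $\hat c$ at $J_c$, which as a set is also a room, and from this room all undiscarded items in $c$ can be derived. The slopes of $\hat c$ are the points of $\Gamma(J_c)$ nearest to $s$ and $s'$. Its thickness is between $m$ and $m+O(\eta m+\bad(c))$.
\end{quote}
We first replace each object of $c$ by a symbol.

An \emph{item} is replaced by its type. Its weight lies between $\eta m/(2M)$ and $Km$. The slope of its spine is interior to $J_c$, or equals $s$ if $c$ is simple. So its home is a descendant of $J_c$ at distance $O(\log B)$.

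An undiscarded \emph{gap} $S$ is a slab of the next band, with thickness $m_S\in[\eta m/(2M),2m]$. We replace it by the symbol of its top cell, shrunk by $1+\delta$. By~(T3), that symbol fits in $S\oplus O(\sqrt\eta\,m_S)$. Since $\sqrt\eta=o(\delta)$, the shrunk symbol fits in $S$. Its node has length $\Theta(m_S/(\eta r))$ and meets the window of $c$, so it is at distance $O(\log B)$ from $J_c$.

For a \emph{fan} $F$, let $\hat J$ be the ancestor of $J_c$ of length $8|J_c|$. Replace each bad cell of $F$ by the sequence of simple cells and wedges that Lemma~\ref{lem:sort} gives for its items of the current band. Every cell $c'$ of $F$ is now good and has thickness at most $4m$. Its left slope lies in the window of $c$, so $J_{c'}\subseteq\hat J$.

Replace each $c'$ by $\hat c'$, which qualifies as a terminal because $\lambda(J_{c'})$ is $\Theta(1/\eta)$ times its thickness. Insert wedges to restore matching slopes and to move the two end slopes to $\Gamma(\hat J)$. Add an empty parallelogram of thickness $\lambda(\hat J)/Q$. The result is a $\hat J$-walk of thickness $O(m)\le\lambda(\hat J)$, and Lemma~\ref{lem:fan} turns it into a trapezoid symbol. From the leaf belonging to $c'$, Open produces the room $\hat c'$. If $F$ had thickness $m_F$, then by~(T3) this symbol fits in
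\[
F\oplus O\Big(\eta m_F+\lambda(\hat J)/Q+\sum_{c'}\bad(c')\Big),
\]
where the sum is over the original cells of $F$.

Now use Lemma~\ref{lem:order} to make space for all these symbols, with a further $\lambda(J_c)/Q$ to the right of each. There are at most $M$ objects, and $M\lambda(\hat J)/Q=O(\eta m)$. So $c$ thickens by $O(\eta m+\bad(c))$. Round its slopes by~(T3), and round its bottom side up to a multiple of $\lambda(J_c)/Q$. The result $\hat c$ is both a trapezoid symbol and a room.

Take the objects in the order of Lemma~\ref{lem:order}. In the rows of the current object, advance the left boundary of the room to the right boundary of the object, rounded to the right to the grid of the room. For a gap we use the boundary of the gap itself. The additional space ensures that all later objects stay in the room. Each such step is a Place rule, and this completes the induction.

For a slab of band $b_0$ that does not fail, we may thicken $\hat c$ to a value $(1+O(\sqrt\eta))m$ that is the same for all these slabs. This gives a common start symbol. For a slab that fails or is empty, the derivation consists of the root alone.

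The quantities $rm$ sum to $O(1)$ over the cells of one band. By Lemma~\ref{lem:fan}, the paid rules have total price $O(B\eta)=o(1)$. Each cell contributes at most $M+1$ rooms, so the total volume is $(\log n)^{O(1)}$. All prices are $\Omega(n^{-4})$, so no rule is used more than $n^5$ times. The counters stay bounded because cells have depth $O(1)$. Finally, $\out(\tau)>\inn(\tau)$ occurs only for the types of omitted or discarded items. These items are outside band $0$ and have area at most $4\eps+o(1)$.
\end{proof}

\section{An Efficient $(2+\eps)$-Approximation and a QPTAS for \textsc{Polygon Area Minimization}}\label{sec:area}

\subsection{Computing a Plan}

There are polynomially many shifts and start symbols, and our algorithms try all of them. In the next two proofs we consider the choice from Lemma~\ref{lem:exists}. We denote its plan by $x^*$ and its volume by $V$. Running times omit a polynomial factor in the input length.

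\begin{lemma}\label{lem:dp}
An admissible plan of cost at most $5\eps$ can be found in time $n^{O(1)}\,2^{B^{O(1)}\sqrt{\log n}}$.
\end{lemma}

\begin{proof}
Assign each rule to the node of the symbol it consumes. Arrange the rules as the leaves of a binary tree of depth $O(\log n)$ as follows: for each node $J$, combine the trees of its two halves with a balanced tree on the rules assigned to $J$.

Consider a vertex of this tree that was created for $J$. A symbol is \emph{closed} there if all rules involving it lie below the vertex, and \emph{open} if some but not all do. An open symbol is within distance $d$ of the nodes of two rules, and the path between these nodes passes through $J$. So it is within distance $d$ of $J$. By~\eqref{eq:T}, there are at most $t=O(2^dT)=B^{O(1)}\sqrt{\log n}$ open symbols.

A \emph{partial plan} gives multiplicities to the rules below a vertex and satisfies the admissibility condition at all closed symbols. Its cost counts its paid rules and the closed symbols. Its \emph{signature} records, for each open symbol, the numbers of copies produced and consumed. Positive numbers are rounded down to powers of $1+\gamma$, where $\gamma=(\log n)^{-O(1)}$ is so small that $\gamma V\log n=o(1)$. There are $(\log n)^{O(t)}$ signatures.

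At a leaf, try all multiplicities. At an inner vertex, combine all pairs of partial plans stored at its children. In both cases store only a cheapest partial plan for each signature. Since $B\ge\log\log n$, this takes the stated time.

By induction on $i$, every vertex of height $i$ stores a partial plan with two properties. First, its numbers for open symbols are within a factor $(1+\gamma)^{i+1}$ of those of $x^*$. Second, its cost exceeds that of the restriction of $x^*$ by at most
\[
O(\gamma\log n)\sum_{\tau\text{ closed}}\price(\tau)\inn^*(\tau),
\]
where the star refers to $x^*$. For the inductive step, combine the two partial plans provided for the children. A number is zero exactly when it is zero in $x^*$, so the combination is admissible. At a symbol that becomes closed, $\inn(\tau)$ and $\out(\tau)$ have errors $O(\gamma\log n)\inn^*(\tau)$. This is because $\out^*\le\inn^*$, except at item types, where $\out$ is fixed. Passing to the stored plan with the same signature does not increase the cost and loses one more factor $1+\gamma$.

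At the root, the cost is at most $4\eps+o(1)+O(\gamma V\log n)\le5\eps$.
\end{proof}

\begin{lemma}\label{lem:lp}
There is $C=C(\eps)$ such that, if $h_{\max}\le(\log n)^{-C}$, an admissible plan of cost at most $5\eps$ can be found in polynomial time.
\end{lemma}

\begin{proof}
For large $n$, band $0$ is empty, so every plan is admissible. Minimizing the cost over real multiplicities in $[0,n^5]$ is a linear program of polynomial size. Its value is at most the cost of $x^*$.

Round an optimal solution down. No $\out(\tau)$ increases, and each $\inn(\tau)$ decreases by at most $(\log n)^{O(1)}$. The nodes that carry symbols of band $b$ have total length $O(\eta^{-2}r_b^{-1}\log n)$. Hence the cost increases by at most
\[
(\log n)^{O(1)}\sum_\tau\price(\tau)\le(\log n)^{O(1)}\sum_{b\ge b_0}r_b^2\cdot r_b^{-1}\le(\log n)^{O(1)}h_{\max},
\]
where we used $r_{b_0}\le h_{\max}$. The exponent does not depend on $C$, so the increase is $o(1)$ when $C$ is large enough.
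\end{proof}

\subsection{The Main Theorems}

\begin{theorem}\label{thm:square}
For every $\eps>0$ there are $c,C,n_0>0$ and an algorithm with the following property. Given convex polygons $I$ that can be packed in the unit square, and a power of two $n\ge\max\{|I|,n_0\}$, it packs $I$ in a square of side $1+\eps$. Up to a polynomial factor in the input length, its running time is
\begin{enumerate}[(i)]
\item at most $2^{(\log n)^C}$ on every instance;
\item polynomial in $n$ if $h_{\max}/h_{\min}\le2^{(\log n)^c}$;
\item polynomial in $n$ if $h_{\max}\le(\log n)^{-C}$.
\end{enumerate}
Consequently, every such instance can be packed into two squares of side $1+\eps$ in polynomial time.
\end{theorem}

\begin{proof}
Run the construction with a parameter of at most $\eps/400$ and apply Lemma~\ref{lem:realize}. Since $B=O(\log n)$, Lemma~\ref{lem:dp} gives~(i). In case~(ii) we have $B=O((\log n)^c)$, so the exponent $B^{O(1)}\sqrt{\log n}$ is $o(\log n)$ when $c$ is small enough. Lemma~\ref{lem:lp} gives~(iii).

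For the last statement, take the least permitted $n$ and apply~(iii) to the polygons of height at most $(\log n)^{-C}$. The heights of the other polygons differ by a factor of at most $(\log n)^C$. If $n_0$ is large enough, this is at most $2^{(\log n)^c}$, so~(ii) applies to them.
\end{proof}

If $I$ cannot be packed in the unit square, the algorithm obeys the same time bounds and either reports failure or returns a packing, which we can verify. It can therefore be used with a guessed container.

\begin{theorem}\label{thm:area}
For every $\eps>0$, \textsc{Polygon Area Minimization} has a polynomial-time $(2+\eps)$-approximation algorithm and a quasi-polynomial-time $(1+\eps)$-approximation algorithm.
\end{theorem}

\begin{proof}
Horizontal or vertical strips that meet no polygon can be removed from a packing. So there is an optimal container $W^*\times H^*$ with $w_{\max}\le W^*\le|I|w_{\max}$ and $h_{\max}\le H^*\le|I|h_{\max}$. Among $O(\log^2n)$ pairs of the form $W=(1+\eps)^iw_{\max}$, $H=(1+\eps)^jh_{\max}$, one satisfies
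\begin{equation}\label{eq:guess}
W^*\le W\le(1+\eps)W^*,\qquad H^*\le H\le(1+\eps)H^*.
\end{equation}
For each pair, scale the axes so that $W\times H$ becomes the unit square, apply Theorem~\ref{thm:square}, and scale back. Keep the best packing found.

For the pair in~\eqref{eq:guess}, we obtain one rectangle of size $(1+\eps)W\times(1+\eps)H$ in quasi-polynomial time. In polynomial time we obtain two such rectangles, which we put side by side. The areas are at most $(1+\eps)^4\opt(I)$ and $2(1+\eps)^4\opt(I)$, respectively. Rescaling $\eps$ completes the proof.
\end{proof}

\section{An Efficient $(1.5+\eps)$-Approximation for \textsc{Polygon Perimeter Minimization} and $(2+\eps)$-Approximation for \textsc{Polygon Minimum Square}}\label{sec:perimeter}

The proof of Theorem~\ref{thm:area} approximates both sides of an optimal container, so it applies to other objectives as well.

\begin{theorem}
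For every $\eps>0$, there are polynomial-time algorithms with factor $1.5+\eps$ for \textsc{Polygon Perimeter Minimization} and factor $2+\eps$ for \textsc{Polygon Minimum Square}. Both problems have a QPTAS.
\end{theorem}

\begin{proof}
Guess $W$ and $H$ as in~\eqref{eq:guess}, for a container that is optimal for the given objective. Theorem~\ref{thm:square}(i) gives the QPTAS. In polynomial time, join the two rectangles so that the shorter side is doubled. Compared with one rectangle, the perimeter grows by a factor of at most $3/2$, and the longer side by a factor of at most $2$.
\end{proof}

\section{An Efficient $(8+\eps)$-Approximation for \textsc{Polygon Strip Packing}}\label{sec:strip}

Here the width of the container may not grow, so polygons of almost full width are treated separately.

\begin{theorem}
For every $\eps>0$, \textsc{Polygon Strip Packing} has a polynomial-time $(8+\eps)$-approximation algorithm.
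\end{theorem}

\begin{proof}
Since $h_{\max}\le\opt(I)\le|I|h_{\max}$, we can guess $H$ with $\opt(I)\le H\le(1+\eps)\opt(I)$.

By Theorem~\ref{thm:square}, the polygons of width at most $1-\eps$ can be packed into two rectangles of size $(1+\eps)\times(1+\eps)H$. In such a rectangle, each polygon has its $x$-coordinates in $[0,1]$ or in $[\eps,1+\eps]$. Separating the two cases gives four packings of width $1$ and total height $4(1+\eps)H$.

To the other polygons, apply Lemma~\ref{lem:para}(ii) with the axes exchanged. Their total area is at most $H$, so the vertical bases of the parallelograms sum to at most $2H/(1-\eps)$. After sorting, they form one vertical shelf of width at most $1$ and height at most $2H/(1-\eps)+2h_{\max}$.

The total height is at most $\big(4(1+\eps)+2/(1-\eps)+2\big)H$. Rescaling $\eps$ gives the theorem.
\end{proof}

\end{document}
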